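# Convergent Coarse-Grained Descriptions of Heterogeneous Oscillator Networks through Polynomial Chaos on Rooted Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

A large oscillator network can be coarse-grained by writing the state of each node as a polynomial in its *identity*: its natural frequency and its degree. We prove that this description has an error floor, and we construct one that has none. The setting is the Kuramoto model on a Chung–Lu network with $N$ nodes and degrees of order $d\ge C\log N$. Polynomials in frequency and degree miss the locked state by order $d^{-1/2}$, even when their number is a small fixed fraction of $N$. We enlarge the basis by nested sums over neighbors, indexed by rooted trees. The resulting expansion converges to the exact trajectory at every node. For trajectories attracted to the mean-field locked state, convergence is uniform for all time, at any fixed margin above the mean-field locking threshold. Trees with at most $k$ edges give a root-mean-square error $O(d^{-(k+1)/2})$ with $O((\log d)^{2k+2})$ coarse variables. A matching lower bound holds for bases built from $k$-step neighborhoods when $d^{k+1}\ll N$. The equation-free coarse time-stepper and its fixed point attain the same accuracy as the expansion.

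**Keywords:** model reduction, networks, heterogeneity, polynomial chaos, Kuramoto model, equation-free computation.

## 1 Introduction

A large dynamical network is much easier to study once a few collective variables are known to determine its state. Bertalan, Wu, Laing, Gear and Kevrekidis [1], building on [2, 3], proposed finding such variables with the tools of uncertainty quantification. Their test problem, and ours, is

$$
\frac{d\theta_i}{dt}=f_i(\theta):=\omega_i+\frac Kd\sum_{j=1}^N A_{ij}\sin(\theta_j-\theta_i),\qquad i=1,\dots,N, \tag{1}
$$

where $A$ is the adjacency matrix of a Chung–Lu network with degrees of order $d$. They write

$$
\theta_i(t)\approx\sum_\gamma\alpha_\gamma(t)\,\psi^{(\gamma)}_i , \tag{2}
$$

with $M\ll N$ polynomials $\psi^{(\gamma)}$ in the frequency and degree of node $i$. The coefficients then serve as coarse variables for equation-free computation [4]. The evidence for (2) in [1] is numerical. It leaves open whether the error can be made small by increasing $M$ and, if not, what the identity of a node lacks.

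This paper answers both questions. The missing information is the way in which the neighbors of a node, and their neighbors in turn, differ from a typical sample of the network. We encode it in basis functions indexed by rooted trees. Table 1 summarizes the outcome.

| Basis | Number of variables | Root-mean-square error |
|---|---|---|
| Frequency and degree [1] | any $M\le cN$ | at least $c\,d^{-1/2}$ |
| Trees with at most $k$ edges | $O((\log d)^{2k+2})$ | at most $C\,d^{-(k+1)/2}$ |
| Any functions of $k$-step neighborhoods | any $M\le cN/d^k$ | at least $c\,d^{-(k+1)/2}$ |

*Table 1. Accuracy for fixed $k$. The upper bound is uniform in time (Theorem 1). The lower bounds concern the locked state, and the last row assumes $d^{k+1}\le cN$ (Theorem 2).*

The closest rigorous work justifies the leading-order, or mean-field, description, whose degree-based form was used in [5, 6]. Medvedev [7] proves mean-square convergence to the continuum limit on sparse random graphs, over bounded or logarithmically growing times. Nagpal, Nair, Strogatz and Parise [8] prove convergence in the maximum norm over bounded times, for identical oscillators. Bramburger and Holzer [9] show that hyperbolic locked states and nondegenerate saddle-node bifurcations of the limit persist on large dense networks. These results correspond to the level $k=0$ of our hierarchy.

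Other reductions use spectral observables [10, 11], collective coordinates [12], coordinates learned from trajectories [13], or spectral submanifolds [14]. We know of no earlier reduction of (1) with error bounds of arbitrary order that hold at every node, uniformly in time and network size.

Several of our tools have precedents. Expansions over rooted trees are classical in numerical analysis [15], and they are used to study iterative algorithms on random matrices [16, 17]. Maquera [18] gives a formal tree expansion for coupled maps on graphons and leaves its convergence open. For paths, entrywise estimates like those of Appendix A appear in [19, 20]. Lower bounds based on locality are familiar for message-passing models [21, 22]. Our main technical step is to control trees of *all* shapes and sizes at once. This gives a Banach algebra in which the random network is a small perturbation of its mean field.

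Section 2 specifies the networks. Section 3 defines the basis and states the upper and lower bounds. Section 4 treats coarse computation. The proofs are in the appendices.

## 2 A class of heterogeneous oscillator networks

Fix $w_0,\delta\in(0,1/2)$ and an integer $m\ge2$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on these three numbers and may change from line to line. We write $\|u\|_{\rm rms}=N^{-1/2}\|u\|_2$. Products and functions of vectors are taken entrywise.

Choose weights $w_i\in[w_0,1]$ such that $P_{ij}=d\,w_iw_j/\sum_lw_l\le1$ for all $i,j$. This forces $d\le N/w_0$. The matrix $A$ is symmetric with zero diagonal. Its entries above the diagonal are independent, lie in $[0,1]$ and have means $P_{ij}$, so weighted edges are allowed. The networks of [1] have $d=N/2$, $w_i\ge\sqrt{0.1}$ and $\max P_{ij}\approx0.70$; our $K$ is half of theirs.

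The natural frequencies $\hat\omega_i\in[-\frac12,\frac12]$ are fixed before the network is drawn and are not all equal. They may be correlated with the $w_i$. In (1), $\omega$ is $\hat\omega$ minus its mean, so $\sum_i\theta_i$ is conserved. Put

$$
W=\frac Ad,\qquad \kappa=W\mathbf 1,\qquad \pi_i=\frac{\kappa_i}{\sum_j\kappa_j},\qquad \langle u\rangle=\sum_i\pi_iu_i,\qquad B=W-\kappa\pi^{T}.
$$

Thus $\kappa_i$ is the rescaled observed degree, and the symmetric matrix $B$ is the rescaled modularity matrix [23].

Let $\nu_i=\omega_i/\kappa_i$ and $\nu_+=\max_i|\nu_i|$. The *identity* $x_i\in X=[-1,1]^m$ has first coordinate $\nu_i/\nu_+$. Its second coordinate is the image of $\kappa_i$ under the increasing affine map from $[w_0/2,2]$ onto $[-1,1]$; on the event used below, all $\kappa_i$ lie in that interval. Any further coordinates are attributes fixed before the network is drawn, such as rescaled random initial phases. We also regard $\nu$ and $\kappa$ as affine functions on $X$.

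We take $0\le K\le1/\delta$ and $\theta_i(0)=g(x_i)$. The function $g$ is real on $X$, and is holomorphic and bounded by $1/\delta$ on the complex $\delta$-neighborhood of $X$.

Dropping $B$ gives the *annealed* model for a surface over $X$:

$$
\partial_t\Theta^0(t,x)=\kappa\Big[\nu+K\sum_j\pi_j\sin\big(\Theta^0(t,x_j)-\Theta^0(t,x)\big)\Big],\qquad \Theta^0(0,\cdot)=g. \tag{3}
$$

Its locked states are found as in the all-to-all case [24, 25]. Set

$$
h(\zeta)=\big\langle\sqrt{\zeta-\nu^2\zeta^2}\,\big\rangle\quad(0\le\zeta\le\nu_+^{-2}),\qquad K_c=\frac1{\max h}.
$$

Then $\nu_+\le K_c\le2\nu_+$, and (3) has no locked state for $K<K_c$. For $K>K_c$, let $\zeta=y^{-2}$, with $y>0$, be the smallest root of $h(\zeta)=1/K$. Then

$$
\Theta^*(x)=\arcsin(\nu/y)+\text{const}
$$

is stationary. We choose the constant so that $\theta^*=(\Theta^*(x_i))_i$ has the same mean as $\theta(0)$. We say that $K$ is in the *locking range* if $K\ge\max\{\delta,(1+\delta)K_c\}$.

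We consider two cases, each with its own time interval $\mathcal T$.

**(F)** $\mathcal T=[0,1/\delta]$, with no further assumption. Drifting oscillators are allowed.

**(L)** $\mathcal T=[0,\infty)$, $K$ is in the locking range, and $\sup_X|\Theta^0(t,\cdot)-\Theta^*|\le\delta^{-1}e^{-\delta t}$.

Condition (L) concerns only the annealed model. By the remark after Lemma B.1, $\Theta^*$ attracts a neighborhood whose size does not depend on $N$. Any $g$ that reaches this neighborhood in bounded time therefore satisfies (L), with $\delta$ independent of $N$. Phases of adjacent nodes may differ by more than $\pi/2$.

## 3 Low-dimensional representation

### 3.1 Polynomial chaos on rooted trees

For $a\in\mathbb N_0^m$, let $T_a$ be the tensor-product Chebyshev polynomial on $X$. A *labelled tree* $\gamma$ is a finite rooted tree with a multi-index $\gamma_v\in\mathbb N_0^m$ at each vertex, taken up to isomorphism. Let $n(\gamma)$ be its number of edges and $|\gamma|$ the sum of all entries of its labels. If the root has label $a$ and its children carry the subtrees $\gamma^1,\dots,\gamma^s$, define

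$$
\psi^{(\gamma)}_i=T_a(x_i)\prod_{l=1}^s\big(B\psi^{(\gamma^l)}\big)_i . \tag{4}
$$

Trees without edges give ordinary polynomials in the identity. Trees with one edge give $T_a(x_i)\sum_jB_{ij}T_b(x_j)$, which compares the neighbors of $i$ with the whole network.

Computing $\psi^{(\gamma)}$ takes $n(\gamma)$ multiplications by $B$. It requires no simulation and no knowledge of $K$, $g$ or the individual weights $w_i$.

Let $V_{k,p}$ be the span of the $\psi^{(\gamma)}$ with $n(\gamma)\le k$ and $|\gamma|\le p$. Since $\omega=\nu\kappa$, the space $V_{0,2p}$ contains the degree-$p$ space of [1]. There are at most $4^n$ rooted trees with $n$ edges, so

$$
\dim V_{k,p}\le4^{k+1}(p+1)^{m(k+1)},\qquad \sum_{n(\gamma)=n}R^{-|\gamma|}\le4^n(1-R^{-1})^{-m(n+1)}\quad(R>1). \tag{5}
$$

The vectors (4) need not be linearly independent.

### 3.2 Convergence of the expansion

**Theorem 1.** *There are constants $C_0$, $C$ and $\rho>1$ with the following property. If $d\ge C_0\log N$, then with probability at least $1-\delta$ the statements below hold simultaneously for all $K$ and $g$ as in §2.*

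*(a) In both cases (F) and (L), the solution of (1) is an absolutely convergent series $\theta(t)=\sum_\gamma\alpha_\gamma(t)\psi^{(\gamma)}$. For all $k,p\ge0$, its truncation $\theta^{k,p}$ to $n(\gamma)\le k$ and $|\gamma|\le p$ satisfies*

$$
\sup_{t\in\mathcal T}\|\theta-\theta^{k,p}\|_\infty\le\Big(\frac{C\log N}{d}\Big)^{(k+1)/2}+C\rho^{-p}, \tag{6}
$$

$$
\sup_{t\in\mathcal T}\|\theta-\theta^{k,p}\|_{\rm rms}\le\varepsilon_{k,p}:=\Big(\frac{C(k+1)}{d}\Big)^{(k+1)/2}+C\rho^{-p}. \tag{7}
$$

*The time derivative of $\theta-\theta^{k,p}$ obeys the same bounds.*

*(b) For $K$ in the locking range, (1) has a locked state $\theta^\infty$ that is exponentially stable up to rotation. It has an expansion obeying (6) and (7). In case (L), $\theta(t)\to\theta^\infty$.*

*(c) Let $s>0$ and $d\ge C_s\log N$, where $C_s$ also depends on $s$. For every $\varepsilon\in(0,1)$, a fixed set of at most $C_s\varepsilon^{-s}$ terms approximates $\theta(t)$ to within $C\varepsilon$, at every node and for all $t\in\mathcal T$.*

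Taking $m=2$ and $p$ proportional to $(k+1)\log d$ gives the middle row of Table 1. Part (c) says that, when $d/\log N\to\infty$, the error decays faster than any prescribed power of the number of variables. The condition on $d$ is of the right order, since unweighted networks with $d\le\frac12\log N$ typically have isolated nodes.

### 3.3 The accuracy attainable with local identities

Call a space *$k$-local of size $M$* if it is spanned by $M$ vectors whose $i$-th entries are prescribed functions of the whole graph and of the frequencies $\hat\omega_j$ within graph distance $k$ of $i$. The coefficients of a fit may depend on everything.

The space of [1] is $0$-local. It remains so if clustering coefficients, motif counts or Laplacian eigenvectors are added to the identity. Appendix C shows that $V_{k,p}$ lies in a $k$-local space whose size is polynomial in $p$.

For the lower bound we take $m=2$, $A_{ij}\in\{0,1\}$ and $P_{ij}\le1-\delta$. We also take $\hat\omega_i=\xi_ia_i$, where the $\xi_i$ are fair signs, independent of each other and of $A$. The magnitudes $a_i\in[0,\frac12]$ are fixed, and at least $\delta N$ of them are $\ge\delta$. By conditioning on magnitudes, this covers symmetric frequency laws such as the truncated Gaussian of [1].

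**Theorem 2.** *Fix $k\ge0$. There are $c_*,c,C_0>0$, depending also on $k$, with the following property. Suppose that $d\ge C_0\log N$ and, if $k\ge1$, that $d^{k+1}\le c_*N$. Fix $K\le1/\delta$, and let $U$ be $k$-local of size at most $c_*N/d^k$. Then, outside an event of probability at most $\delta$,*

$$
\min_{u\in U}\|\theta^\infty-u\|_{\rm rms}\ge c\,d^{-(k+1)/2}
$$

*whenever $K$ is in the locking range.*

For large networks in the family of [1], where $d=N/2$, the original basis thus leaves an error of at least $cN^{-1/2}$ even with $c_*N$ polynomials. On the same networks, trees with one edge give $O(N^{-1})$ with $O(\log^4N)$ variables. Every higher power of $1/N$ is reached with polylogarithmically many variables.

## 4 Coarse Computational Modeling Tasks

Theorem 1 shows that the state can be represented accurately. A coarse computation returns to the coarse space after every step, so we must also show that the resulting errors do not accumulate.

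### 4.1 The Coarse Time-Stepper

Let $\Phi_\tau$ be the flow of (1), and identify a coarse state with its lifting in $V_{k,p}$. The time-stepper of [1] is

$$
v_0=R_0\theta(0),\qquad v_{n+1}=R_{n+1}\Phi_\tau(v_n), \tag{8}
$$

where each restriction $R_n$ is a least-squares fit. In case (L) we add a safeguard. Define the convex set

$$
\mathcal U(r)=\Big\{v:\ \|v-\theta^*\|_\infty\le r,\ \ \textstyle\sum_iv_i=\sum_i\theta_i^*\Big\}.
$$

For $n\tau\ge T_0$, the fit is taken over $V_{k,p}\cap\mathcal U(r)$. This constraint involves only the explicit annealed state.

### 4.2 Coarse Trajectories and Fixed Points

**Theorem 3.** *There are constants $r,T_0,p_0$ such that, on the event of Theorem 1, the following hold for all $k\ge0$, $p\ge p_0$ and $0<\tau\le1$.*

*(a) Whenever $n\tau\in\mathcal T$, we have $\|v_n-\theta(n\tau)\|_{\rm rms}\le C\varepsilon_{k,p}$.*

*(b) In case (L), the constrained time-stepper is a contraction. Its unique fixed point satisfies $\|v_\infty-\theta^\infty\|_{\rm rms}\le C\varepsilon_{k,p}$.*

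*(c) If $\varepsilon_{k,p}\le cN^{-1/2}$, the safeguard does not alter the sequence (8).*

The constants do not deteriorate as $\tau\to0$. For large networks in the family of [1], part (c) applies once $k\ge1$ and $p\ge C\log N$. There the original time-stepper needs only the new basis.

## 5 Discussion

Frequency and degree determine the state of a node to leading order, as proposed in [1], and they leave a remainder of order $d^{-1/2}$. Each further layer of neighbors gains another factor $d^{-1/2}$. In the range covered by Theorem 2, no other use of that layer gains more. Purely structural descriptors cannot remove the floor, because it comes from the way the frequencies are arranged on the graph.

The results have limits. The constants are not optimized, so they do not certify a computation at a particular moderate $N$, and we report no simulations. The expected degrees must be comparable, which excludes heavy-tailed networks. Outside the locking range we control only bounded time intervals, and we do not treat the bifurcation at which a rogue oscillator appears. Finally, we do not claim that the exponent $2k+2$ in the number of variables is optimal.

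## References

1. T. Bertalan, Y. Wu, C. Laing, C. W. Gear, I. G. Kevrekidis, Coarse-grained descriptions of dynamics for networks with both intrinsic and structural heterogeneities, arXiv:1705.00104.
2. S. J. Moon, R. Ghanem, I. G. Kevrekidis, Coarse graining the dynamics of coupled oscillators, *Phys. Rev. Lett.* 96 (2006).
3. K. Rajendran, A. C. Tsoumanis, C. I. Siettos, C. R. Laing, I. G. Kevrekidis, Modeling heterogeneity in networks using uncertainty quantification tools, arXiv:1511.07609.
4. I. G. Kevrekidis et al., Equation-free, coarse-grained multiscale computation, *Commun. Math. Sci.* 1 (2003).
5. T. Ichinomiya, Frequency synchronization in a random oscillator network, *Phys. Rev. E* 70 (2004).
6. J. G. Restrepo, E. Ott, B. R. Hunt, Onset of synchronization in large networks of coupled oscillators, *Phys. Rev. E* 71 (2005).
7. G. S. Medvedev, The continuum limit of the Kuramoto model on sparse random graphs, arXiv:1802.03787.
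8. S. V. Nagpal, G. G. Nair, S. H. Strogatz, F. Parise, Synchronization in random networks of identical phase oscillators: a graphon approach, arXiv:2403.13998.
9. J. Bramburger, M. Holzer, Capturing the critical coupling of large random Kuramoto networks with graphons, arXiv:2503.01589.
10. K. Rajendran, I. G. Kevrekidis, Coarse graining the dynamics of heterogeneous oscillators in networks with spectral gaps, *Phys. Rev. E* 84 (2011).
11. V. Thibeault, G. St-Onge, L. J. Dubé, P. Desrosiers, Threefold way to the dimension reduction of dynamics on networks, arXiv:2005.10922.
12. L. D. Smith, G. A. Gottwald, Mesoscopic model reduction for the collective dynamics of sparse coupled oscillator networks, arXiv:2104.07236.
13. T. N. Thiem, M. Kooshkbaghi, T. Bertalan, C. R. Laing, I. G. Kevrekidis, Emergent spaces for coupled oscillators, arXiv:2004.06053.
14. K. Bhaskaran, S. Jain, M. Li, Nonlinear model reduction of complex networks via spectral submanifolds, arXiv:2607.24121.
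15. J. C. Butcher, Coefficients for the study of Runge–Kutta integration processes, *J. Austral. Math. Soc.* 3 (1963).
16. M. Bayati, M. Lelarge, A. Montanari, Universality in polytope phase transitions and message passing algorithms, *Ann. Appl. Probab.* 25 (2015).
17. C. Jones, L. Pesenti, Fourier analysis of iterative algorithms, arXiv:2404.07881.
18. H. M. C. Maquera, Linear response for self-consistent transfer operators on graphons, arXiv:2611.10167.
19. L. Erdős, A. Knowles, H.-T. Yau, J. Yin, Spectral statistics of Erdős–Rényi graphs I, *Ann. Probab.* 41 (2013).
20. J. Eldridge, M. Belkin, Y. Wang, Unperturbed: spectral analysis beyond Davis–Kahan, *Algorithmic Learning Theory* (2018).
21. A. Loukas, What graph neural networks cannot learn: depth vs width, *ICLR* (2020).
22. N. Ravi, What sets the depth of a graph neural network on a power grid, arXiv:2612.00581.
23. M. E. J. Newman, Modularity and community structure in networks, *PNAS* 103 (2006).
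24. G. B. Ermentrout, Synchronization in a pool of mutually coupled oscillators with random frequencies, *J. Math. Biol.* 22 (1985).
25. R. E. Mirollo, S. H. Strogatz, The spectrum of the locked state for the Kuramoto model of coupled oscillators, *Physica D* 205 (2005).
26. A. S. Bandeira, R. van Handel, Sharp nonasymptotic bounds on the norm of random matrices with independent entries, *Ann. Probab.* 44 (2016).
27. L. N. Trefethen, *Approximation Theory and Approximation Practice*, SIAM (2013).

## Appendix A. Size of the tree functions

### A.1 Problem setting

Let $\ell=\lceil\log N\rceil$. For a constant $C_1$, put

$$
\eta=(C_1\ell/d)^{1/2},\qquad b_0=1,\qquad b_n=\big(C_1\min(n,\ell)/d\big)^{n/2}.
$$

These numbers satisfy $b_nb_{n'}\le b_{n+n'}$ and $b_{n+1}\le2\eta b_n$. In this appendix, constants may also depend on $\rho$.

**Proposition A.** *For every $\rho>1$ there are $C_1$ and $C$ such that, if $d\ge C\ell$, the following holds with probability at least $1-\delta$. We have $\|\kappa-w\|_\infty\le\eta\le w_0/2$ and $\|B\|_{\rm op}\le Cd^{-1/2}$, and every labelled tree satisfies*

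$$
\|\psi^{(\gamma)}\|_\infty\le\eta^{n(\gamma)}\rho^{|\gamma|},\qquad \|\psi^{(\gamma)}\|_{\rm rms}\le b_{n(\gamma)}\rho^{|\gamma|}. \tag{9}
$$

### A.2 Proof

It suffices to treat $\rho$ close to $1$. Put $\rho_1=\sqrt\rho$ and $\Delta=W-ww^T/\sum_lw_l$. Let $x_i^0$ be the deterministic identity obtained by using $w$ in place of $\kappa$. Let $\phi^{(\gamma)}$ be (4) with $(\Delta,x^0)$ in place of $(B,x)$. We first prove (9) for $\phi^{(\gamma)}$, with $\rho_1$ in place of $\rho$.

We use the following consequence of [26, Corollary 3.12 and Remark 3.13]. If a symmetric $N\times N$ matrix $Y$ has independent centered entries bounded by $1$, then, with universal constants,

$$
\mathbb P\Big(\|Y\|_{\rm op}\ge C\max_i\big(\textstyle\sum_j\mathbb EY_{ij}^2\big)^{1/2}+t\Big)\le Ne^{-ct^2}.
$$

The diagonal of $\Delta$ is deterministic and bounded by $1/d$. Hence $\|\Delta\|_{\rm op}\le Cd^{-1/2}\le\eta$ with probability at least $1-1/N$.

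**Step 1: moments.** Let $n=n(\gamma)\ge1$, let $q\ge1$ be an integer, and put $s=qn$. Suppose that $2s\le d$.

The quantity $(\phi_i^{(\gamma)})^{2q}$ is a sum over maps from a tree with $2s$ edges into $\{1,\dots,N\}$ that send the root to $i$. The labels contribute deterministic factors of modulus at most $1$. A term has zero expectation unless each off-diagonal pair that it uses occurs at least twice. If it uses $e$ distinct such pairs and $v$ nodes other than $i$, connectedness then gives $v\le e\le s$.

For $j\ne l$ and $u\ge2$ we have $\mathbb E|\Delta_{jl}|^u\le P_*d^{-u}$, where $P_*=\max P_{jl}\le\min\{1,d/(w_0N)\}$. The expectation of the term is therefore at most $P_*^vd^{-2s}$ in modulus.

List the non-root vertices in a fixed order. Each is sent to a new node or to one of at most $s+1\le2s$ earlier nodes. Thus

$$
\mathbb E(\phi_i^{(\gamma)})^{2q}\le\sum_{v\le s}\binom{2s}{v}N^v(2s)^{2s-v}P_*^vd^{-2s}\le\Big(\frac{8s}{w_0d}\Big)^s. \tag{10}
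$$

**Step 2: small trees.** For $1\le n\le2\ell$ take $q=\lceil2\ell/n\rceil$, so that $2\ell\le s\le4\ell$. Markov's inequality gives

$$
\mathbb P\Big(|\phi_i^{(\gamma)}|>e^{-n}\eta^n\rho_1^{|\gamma|}\Big)\le\Big(\frac{32e^2}{w_0C_1}\Big)^s\rho_1^{-|\gamma|}.
$$

By (5) and $n\le s$, the sum over trees with $n$ edges is at most $e^{-3s}\le N^{-6}$ when $C_1$ is large. So, with probability at least $1-1/N$,

$$
\|\phi^{(\gamma)}\|_\infty\le e^{-n}\eta^n\rho_1^{|\gamma|}\qquad\text{for all }\gamma\text{ with }n\le2\ell. \tag{11}
$$

For $1\le n\le\ell$, (10) with $q=1$ gives

$$
\mathbb P\big(\|\phi^{(\gamma)}\|_{\rm rms}>b_n\rho_1^{|\gamma|}\big)\le\Big(\frac8{w_0C_1}\Big)^n\rho_1^{-2|\gamma|}.
$$

These probabilities sum to at most $\delta/2$ for large $C_1$. Since $C\ell\le d\le N/w_0$ forces $N$ to be large, the total failure probability is at most $\delta$. The rest of the proof is deterministic.

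**Step 3: large trees.** We claim that for every $n\ge\ell$ the *Euclidean* norm satisfies

$$
\|\phi^{(\gamma)}\|_2\le\eta^n\rho_1^{|\gamma|}.
$$

For $n\le2\ell$ this follows from (11), because $\sqrt N e^{-\ell}\le1$. For $n>2\ell$ we use induction. If the root has one child, apply $\|\Delta\|_{\rm op}\le\eta$. Otherwise $\phi^{(\gamma)}=\phi'\phi''$ for two smaller trees whose edge counts and degrees add to those of $\gamma$. One of them, say that of $\phi'$, has at least $\ell$ edges. The bound $\|\phi'\phi''\|_2\le\|\phi'\|_2\|\phi''\|_\infty$ closes the induction.

As $b_n=\eta^n$ for $n\ge\ell$, both bounds in (9) now hold for every $\phi^{(\gamma)}$, with $\rho_1$ in place of $\rho$.

**Step 4: observed degrees.** Put $\beta=\Delta\mathbf 1=\kappa-w$. This is a one-edge tree function, so $\|\beta\|_\infty\le\eta$. Also

$$
\|B-\Delta\|_{\rm op}\le C\|\beta\|_{\rm rms}\le C\|\Delta\|_{\rm op},
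$$

which gives the bound on $B$.

Write $\bar u$ for the plain average of $u$. A *forest* is a product $\phi^{(\gamma^0)}\prod_l\overline{\phi^{(\gamma^l)}}$. Since $b_nb_{n'}\le b_{n+n'}$, a forest with $n$ edges and total degree $j$ has maximum norm at most $\eta^n\rho_1^j$ and rms norm at most $b_n\rho_1^j$.

Give such a forest the weight $z_1^n\rho_1^j$, where $z_1$ is a small constant, and require $2\eta\le z_1$. Formal series of forests with the weighted $\ell^1$ norm form a Banach algebra. The product merges the roots of the unaveraged trees and uses $2T_aT_b=T_{a+b}+T_{|a-b|}$ in each coordinate. Averaging has norm $1$, and applying $\Delta$ has norm $z_1$. A series $u$ whose terms all have at least $n$ edges evaluates to a vector with

$$
\|u\|_\infty\le(\eta/z_1)^n\|u\|,\qquad \|u\|_{\rm rms}\le b_nz_1^{-n}\|u\|. \tag{12}
$$

Treating $\bar w$ as a number, we have

$$
Bu=\Delta u+\frac{w\,\overline{wu}}{\bar w}-(w+\beta)\,\overline{(w+\beta)u}\,(\bar w+\bar\beta)^{-1}.
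$$

Expand the inverse as a geometric series. In the last two expressions, the terms without $\beta$ cancel. Hence $B$ acts on the algebra with norm at most $Cz_1$, and it adds at least one edge to each term.

Next, $\nu=(\omega/w)(1+\beta/w)^{-1}$, and $1/w$ has bounded norm because $\rho$ is close to $1$. The normalizing numbers $\nu_+$ and $\max_i|\omega_i/w_i|$ have ratio $1+O(\eta)$. Each coordinate $x$ of the identity is therefore represented by a series with $\|x-x^0\|\le Cz_1$.

Let $U_a$ be the Chebyshev polynomials of the second kind. For complex $|t|\le1/\rho$, the series

$$
(1-2tx^0+t^2)^{-1}=\sum_aU_a(x^0)t^a
$$

has bounded norm, since $\|U_a(x^0)\|\le(a+1)\rho_1^a$. For small $z_1$, a Neumann series bounds $(1-2tx+t^2)^{-1}$ on the same disk. Cauchy's estimate applied to

$$
\sum_aT_a(x)t^a=(1-tx)(1-2tx+t^2)^{-1}
$$

gives $\|T_a(x)\|\le C\rho^a$.

By (4), a tree function $\psi^{(\gamma)}$ with $n\ge1$ edges is thus represented by a series of norm at most $(Cz_1)^n\rho^{|\gamma|}$, all of whose terms have at least $n$ edges. Now (12) gives (9) after $C_1$ is enlarged. For $n=0$, (9) holds because $x_i\in X$. ∎

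## Appendix B. Convergence of the expansion

### B.1 Problem setting

For $0<z\le1$ and $1<\rho\le2$, let $\mathcal A$ be the space of formal series $u=\sum_\gamma u_\gamma[\gamma]$ with norm

$$
\|u\|=\sum_\gamma|u_\gamma|\,z^{n(\gamma)}\rho^{2|\gamma|}.
$$

Merging roots makes $\mathcal A$ a commutative Banach algebra. Let $\mathsf B$ attach a new root, with label $0$, to the old root. Its norm is $z$.

Edge-free series are functions on $X$. A function bounded by $H$ and holomorphic on a product of Bernstein ellipses with parameter $R$ has Chebyshev coefficients at most $2^mHR^{-|a|}$; this is [27, Theorem 8.1] applied in each variable. Hence, given a complex neighborhood of $X$, we can choose $\rho$ so that every holomorphic function bounded by $H$ there has norm at most $CH$.

Define the lifting $L[\gamma]=\psi^{(\gamma)}$. It preserves products, and $L\mathsf B=BL$. On the event of Proposition A, with $2\eta\le z$, it satisfies $\|Lu\|_\infty\le\|u\|$. Write $\langle u\rangle=\langle Lu\rangle$ and consider

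$$
\dot\Theta=F(\Theta)+G(\Theta),\qquad\Theta(0)=g, \tag{13}
$$

where

$$
\begin{aligned}
F(\Theta)&=\kappa\big[\nu+K\big(\cos\Theta\,\langle\sin\Theta\rangle-\sin\Theta\,\langle\cos\Theta\rangle\big)\big],\\
G(\Theta)&=K\big[\cos\Theta\;\mathsf B\sin\Theta-\sin\Theta\;\mathsf B\cos\Theta\big].
\end{aligned}
$$

If $\Theta$ solves (13), then $L\Theta$ solves (1). The equation $\dot\Theta=F(\Theta)$ with the same initial value is (3).

Since $\sum_i\omega_i=0$ and both $\kappa\pi^T$ and $B$ are symmetric, $F$ and $G$ take values in $\mathcal A^\circ=\{u:\sum_i(Lu)_i=0\}$. On bounded sets, $F$, $DF$ and $D^2F$ are $O(1)$, while $G$ and $DG$ are $O(z)$.

We choose $\rho$ first, then $z$, and finally $C_0$.

### B.2 The annealed model

**Lemma B.1.** *There are $\rho>1$ and $\lambda>0$ for which the following hold, with constants independent of $z$.*

*(i) For $K$ in the locking range, $\|\Theta^*\|\le C$, and the Jacobian of the annealed node equations at $\theta^*$ is at most $-\lambda$ on mean-zero vectors. Moreover, $J=DF(\Theta^*)$ satisfies $\|e^{tJ}\|\le Ce^{-\lambda t}$ on $\mathcal A^\circ$.*

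*(ii) We have $\|\Theta^0(t)\|\le C$ on $\mathcal T$. In case (L), $\|\Theta^0(t)-\Theta^*\|\le Ce^{-\lambda t}$.*

*Proof.* (i) Put $\sigma=\nu/y$ and $\chi=\sqrt{1-\sigma^2}$. Then $\langle\sigma\rangle=0$ and $y=K\langle\chi\rangle$.

The function $h$ is concave with $h(0)=0$. If $\zeta_c$ is its maximizer, then $h(\zeta_c)\ge(1+\delta)h(\zeta)$. It follows that

$$
\zeta\le\frac{\zeta_c}{1+\delta},\qquad h'(\zeta)\ge\frac{\delta h(\zeta)}{\zeta_c}\ge\delta\nu_+^2h(\zeta).
$$

Thus $\sigma^2\le1/(1+\delta)$ on $X$, and $\chi,y\ge c$. Differentiating $h$ gives

$$
\langle\chi\rangle-\langle\sigma^2/\chi\rangle=2\langle\chi\rangle\,\frac{\zeta h'(\zeta)}{h(\zeta)}\ge2\delta\langle\chi\rangle\,\zeta\nu_+^2.
$$

If $\zeta\nu_+^2\le\frac14$, the left side, which equals $\langle(1-2\sigma^2)/\chi\rangle$, is at least $\frac12$. In all cases, therefore, it is at least $c$.

The negative of the annealed Jacobian has the quadratic form

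$$
K\Big(\sum_i\kappa_i\Big)\big[\langle\chi\rangle\langle\chi v^2\rangle-\langle\chi v\rangle^2-\langle\sigma v\rangle^2\big].
$$

This is unchanged by adding a constant to $v$, so we may arrange $\langle\chi v\rangle=0$. By Cauchy–Schwarz, $\langle\sigma v\rangle^2\le\langle\sigma^2/\chi\rangle\langle\chi v^2\rangle$. The form is therefore at least $c\|v-\bar v\|_2^2$.

Choose a complex neighborhood of $X$ on which $|\sigma|\le1-c$, $\operatorname{Re}\kappa\ge w_0/4$ and $\operatorname{Re}(y\kappa\chi)\ge c$. For suitable $\rho$ we then have $\|\Theta^*\|\le C$ and $\|e^{-ty\kappa\chi}\|\le Ce^{-ct}$. Now

$$
Ju=-y\kappa\chi\,u+K\kappa\big(\chi\langle\chi u\rangle+\sigma\langle\sigma u\rangle\big).
$$

If $\dot u=Ju$ in $\mathcal A^\circ$, then $Lu$ solves the linearized annealed node equations. The two averages are thus at most $Ce^{-ct}\|u(0)\|$. Variation of constants, with the averages as forcing, proves the bound on $e^{tJ}$.

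(ii) Regard $Z(t)=\langle e^{\mathrm i\Theta^0(t)}\rangle$ as given. For each $x$, (3) is the scalar equation

$$
\dot\Theta=\kappa\big[\nu+K(\operatorname{Im}Z\cos\Theta-\operatorname{Re}Z\sin\Theta)\big],
$$

whose right side is entire in $(x,\Theta)$. On any fixed time interval, Gronwall's inequality extends the solution holomorphically to a small complex neighborhood of $X$, with bounded Lipschitz constant in $x$. This settles (F).

In case (L), $Z(t)$ approaches its limit at the rate $Ce^{-\delta t}$. For complex $x$ near $X$, the difference $E=\Theta^0(t,x)-\Theta^*(x)$ therefore obeys

$$
\frac{d|E|}{dt}\le-c|E|+Ce^{-\delta t}
$$

as long as $|E|\le r_1$, for a small constant $r_1$. Choose a constant $T$ with $Ce^{-\delta T}\le cr_1/2$ and $\delta^{-1}e^{-\delta T}\le r_1/4$. Shrink the neighborhood until $|E(T)|\le r_1/2$ throughout it. Then $|E|$ stays below $r_1$ and decays exponentially. The Chebyshev bound gives the claim. ∎

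*Remark.* The estimate for $e^{tJ}$ holds, with the same proof, in the supremum norm on $X$. The nonlinear remainder is quadratic. So $\Theta^*$ attracts, exponentially, all surfaces with the same node mean in a supremum-norm ball of fixed radius.

### B.3 Proof of Theorem 1

**A bound in $\mathcal A$.** Put $u=\Theta-\Theta^0\in\mathcal A^\circ$. While $\|u\|\le1$,

$$
\dot u=DF(\Theta^0(t))u+O(\|u\|^2+z),\qquad u(0)=0.
$$

In case (F), the propagator of the linear part is bounded on $\mathcal T$. In case (L), $\|DF(\Theta^0(t))-J\|\le Ce^{-\lambda t}$ is integrable. Lemma B.1 and Gronwall's inequality then bound the propagator on $\mathcal A^\circ$, from time $t'$ to time $t$, by $Ce^{-\lambda(t-t')}$. In both cases

$$
\|u(t)\|\le C\Big(z+\sup_{t'\le t}\|u(t')\|^2\Big).
$$

For small $z$, continuity gives $\|u\|\le2Cz$ throughout $\mathcal T$. In particular, $\Theta$ exists on $\mathcal T$ and $\|\Theta\|+\|\dot\Theta\|\le C$.

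**Part (a).** Let $\alpha_\gamma(t)$ be the coefficients of $\Theta(t)$. By (9), the terms with more than $k$ edges contribute at most $\|\Theta\|(\eta/z)^{k+1}$ in the maximum norm. In the rms norm they contribute at most $\|\Theta\|b_{k+1}z^{-k-1}$, because $b_nz^{-n}$ is nonincreasing. The terms with $|\gamma|>p$ contribute at most $\|\Theta\|\rho^{-p}$. The same argument applies to $\dot\Theta$.

**Part (b).** By Lemma B.1, $J$ has a bounded inverse on $\mathcal A^\circ$. For small $z$, the map

$$
u\mapsto-J^{-1}\big[F(\Theta^*+u)-Ju+G(\Theta^*+u)\big]
$$

is a contraction of a ball of radius $Cz$. Its fixed point gives a stationary solution $\Theta^\infty=\Theta^*+O(z)$. Put $\theta^\infty=L\Theta^\infty$. The truncation bounds follow as in (a).

For stability, note that

$$
-v^TDf(\theta)v=\frac K2\sum_{i,j}W_{ij}\cos(\theta_i-\theta_j)(v_i-v_j)^2.
$$

For $\theta\in\mathcal U(r_0)$, replacing $\theta$ by $\theta^*$ changes this by at most $Cr_0\|v\|_2^2$. Replacing $W$ by $\kappa\pi^T$ then changes it by at most

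$$
K\big(\|Be^{\mathrm i\theta^*}\|_\infty+\|B\|_{\rm op}\big)\|v\|_2^2\le C\eta\|v\|_2^2,
$$

where we used (9) for one-edge trees. Lemma B.1 thus gives a constant $r_0$, independent of $z$, such that

$$
v^TDf(\theta)v\le-\tfrac\lambda2\|v\|_2^2\qquad\text{for }\theta\in\mathcal U(r_0),\ \bar v=0. \tag{14}
$$

The field $f$ has Lipschitz constant at most $\Lambda=4/\delta$ in both norms. Set $r=r_0/(1+2e^\Lambda)$. For small $z$ and a large constant $T_0$,

$$
\theta^\infty\in\mathcal U(r/4),\qquad\text{and in case (L)}\quad\theta(t)\in\mathcal U(r/4)\ \text{ for }t\ge T_0. \tag{15}
$$

Stability and convergence follow from (14) and the convexity of $\mathcal U(r_0)$.

**Part (c).** Keep the trees for which $Q_\gamma:=(\eta/z)^{n(\gamma)}\rho^{-|\gamma|}\ge\varepsilon$. The others contribute at most $\varepsilon\|\Theta\|$. The number kept is at most $\varepsilon^{-s}\sum_\gamma Q_\gamma^s$. By (5), this sum is bounded once $4(1-\rho^{-s})^{-m}(\eta/z)^s\le\frac12$. ∎

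## Appendix C. The lower bound for local identities

### C.1 Problem setting

Constants may now depend on $k$. We work on the event of Proposition A and Theorem 1, applied with $\delta/4$ in place of $\delta$. We use a small constant $c_1$ for block sizes and a small grid spacing $\mu$. The order of choice is $c_1$, $c_*$, $\mu$, $C_0$.

Consider tree functions formed with $W$ in place of $B$. Allow at most $k+1$ edges, height at most $k$, and vertex factors $\hat\omega^a\kappa^b$ with integers $0\le a\le p$ and $|b|\le p+k+1$. Their span $U_{k,p}$ is $k$-local of size at most $C(p+1)^{2k+4}$, and it contains the constants.

Substituting $Bu=Wu-\kappa\langle u\rangle$ at an edge either keeps that edge or replaces its branch by a multiple of $\kappa$. Hence $U_{k,p}$ contains every $\psi^{(\gamma)}$ with height at most $k$, $n(\gamma)\le k+1$ and $|\gamma|\le p$. In particular, $V_{k,p}\subset U_{k,p}$.

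### C.2 Proof of Theorem 2

**Step 1: reduction to a path.** Let $\Theta_n$ be the part of $\Theta^\infty$ carried by paths with $n$ edges, rooted at an end. Apart from such a path with $k+1$ edges, every tree with at most $k+1$ edges has height at most $k$. Taking $p=\lceil C\log d\rceil$ and estimating the tails as in Appendix B gives

$$
\theta^\infty\in L\Theta_{k+1}+U_{k,p}+O_{\rm rms}(d^{-(k+2)/2}). \tag{16}
$$

Add a constant to $\Theta^\infty$ so that $\langle\sin\Theta^\infty\rangle=0$ and $\Theta^\infty=\arcsin(\nu/y)+O(z)$. Then $y'=K\langle\cos\Theta^\infty\rangle=y+O(z)$, and stationarity reads

$$
\kappa(y'\sin\Theta^\infty-\nu)=G(\Theta^\infty).
$$

Trees having a vertex with two or more children span a closed ideal that is invariant under $\mathsf B$. It contains every product of two trees that each have an edge. Work modulo this ideal and compare edge counts. We obtain $\Theta_0=\arcsin(\nu/y')$ and, with $D=K/(y'\kappa\cos\Theta_0)$,

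$$
\begin{aligned}
\Theta_1&=D\big[\cos\Theta_0\,\mathsf B\sin\Theta_0-\sin\Theta_0\,\mathsf B\cos\Theta_0\big],\\
\Theta_{n+1}&=D\big[\cos\Theta_0\,\mathsf B(\Theta_n\cos\Theta_0)+\sin\Theta_0\,\mathsf B(\Theta_n\sin\Theta_0)\big]\qquad(n\ge1).
\end{aligned}
$$

**Step 2: removing global dependence on the signs.** The mean of $\hat\omega$ has modulus at most $\mu$, except with probability at most $1/(N\mu^2)$. Let $y_\circ$ be the point of $\mu\mathbb Z$ nearest to $y'$. For small $z$ and $\mu$ it is *admissible*, meaning that

$$
c\le y_\circ\le C\qquad\text{and}\qquad a_i/(\kappa_iy_\circ)\le1-c\ \text{ for all }i.
$$

There are $O(1/\mu)$ admissible grid points, and admissibility does not depend on the signs.

For any admissible $y_\circ$ and any matrix $Y$, put

$$
\vartheta_i=\arcsin\frac{\hat\omega_i}{\kappa_iy_\circ},\qquad D_\circ=\operatorname{diag}\Big(\frac K{y_\circ\kappa_i\cos\vartheta_i}\Big),\qquad (Y_\vartheta)_{ij}=Y_{ij}\cos(\vartheta_i-\vartheta_j),
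$$

$$
\Psi_Y=(D_\circ Y_\vartheta)^kD_\circ\big[\cos\vartheta\cdot Y\sin\vartheta-\sin\vartheta\cdot Y\cos\vartheta\big].
$$

For the nearest grid point, the vertex functions here differ from those of Step 1 by $O(\mu)$ on the complex neighborhood of Lemma B.1, and hence in $\mathcal A$. By (9),

$$
\|L\Theta_{k+1}-\Psi_B\|_{\rm rms}\le C\mu\,d^{-(k+1)/2}. \tag{17}
$$

Expand $B=W-\kappa\pi^T$ and the cosines of differences. Each term of $\Psi_B-\Psi_W$ has at most $k$ factors $W$ to the left of its first factor $\kappa\pi^T$. This difference therefore lies in a $k$-local space of size $C$.

Let $U'$ be the sum of that space, $U_{k,p}$ and $U$. For large $C_0$ its size is at most $2c_*N/d^k$. By (16) and (17), it suffices to prove

$$
\min_{u\in U'}\|\Psi_W-u\|_{\rm rms}\ge c\,d^{-(k+1)/2} \tag{18}
$$

for all admissible $y_\circ$, with $c$ independent of $\mu$.

**Step 3: conditioning on a neighborhood.** Partition the nodes deterministically into blocks of size between $n_0=\lceil c_1N/d^k\rceil$ and $2n_0$. Note that $n_0\ge cd$. For a block $I$, let $S$ be the set of nodes within distance $k$ of $I$. Then $|S|\le Cd^k|I|$.

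Condition on the graph and on the signs in $S$. This fixes the restriction of $U'$ to $I$. Since $\cos\vartheta$ does not depend on the signs,

$$
(\Psi_W)_I=u_I+\Gamma\xi_{S^c},\qquad
\Gamma=\Big[(D_\circ W_\vartheta)^kD_\circ\operatorname{diag}(\cos\vartheta)\,W\operatorname{diag}\Big(\frac a{\kappa y_\circ}\Big)\Big]_{I\times S^c},
$$

where both $u_I$ and $\Gamma$ are fixed by the conditioning. In the formula for $\Gamma$ we may thus set all signs outside $S$ to $+1$.

Having done so, replace every $W$ by $B$ to obtain $\Gamma'$, and put $\Gamma''=\Gamma-\Gamma'$. All factors have bounded absolute row and column sums, and $\kappa\pi^T$ has entries $O(1/N)$. A telescoping sum gives the last two of the bounds

$$
\|\Gamma'\|_{\rm op}\le Cd^{-(k+1)/2},\qquad \operatorname{rank}\Gamma''\le2k+2,\qquad|\Gamma''_{ij}|\le C/N, \tag{19}
$$

and the first follows from $\|B_\vartheta\|_{\rm op}\le\|B\|_{\rm op}$.

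**Step 4: the size of $\Gamma'$.** We show that, outside an event of probability $\delta/2$, at least half of the blocks satisfy

$$
\|\Gamma'\|_F^2\ge c\,|I|\,d^{-(k+1)} \tag{20}
$$

for all admissible $y_\circ$. Here $\|\cdot\|_F$ is the Frobenius norm.

Call a walk of length $k+1$ *aligned* if all its nodes have the same sign and its last node has magnitude at least $\delta$. By Chernoff's bound, with probability at least $1-1/N$, every node has at least $cd$ neighbors of each sign with magnitude at least $\delta$. So at least $c_2|I|d^{k+1}$ aligned walks start in $I$, where $c_2$ is independent of $c_1$.

The entries of $W^{k+1}-B^{k+1}$ are $O(1/N)$. The number of all walks of length $k+1$ from $I$ to $S$ is therefore

$$
d^{k+1}\mathbf 1_I^TW^{k+1}\mathbf 1_S\le Cd^{k+1}\Big(\frac{|I||S|}N+\frac{\sqrt{|I||S|}}{d^{(k+1)/2}}\Big)\le C|I|d^{k+1}(c_1+d^{-1/2}).
$$

For small $c_1$ and large $d$, at least $\frac12c_2|I|d^{k+1}$ aligned walks from $I$ end outside $S$.

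If $k=0$, each such walk is an edge $ij$ with

$$
B_{ij}=\frac{1-P_{ij}(1+O(\eta))}{d}\ge\frac\delta{2d}.
$$

It gives $\Gamma'_{ij}\ge c/d$, and (20) follows.

Let $k\ge1$. A walk of length $k+1$ from $I$ to $S^c$ is a shortest path, so it is self-avoiding. Two distinct self-avoiding paths of this length with the same endpoints form a connected graph with a cycle. That graph has $v$ vertices and $e$ edges with $v\le e\le2k+2$. The expected number of such pairs in the network is thus at most

$$
C\max_{v\le e\le2k+2}N^v\Big(\frac d{w_0N}\Big)^e\le Cd^{2k+2}\le Cc_*Nd^{k+1}.
$$

By Markov's inequality, with probability at least $1-\delta/4$, at least half of the blocks are each the origin of at most $Cc_*|I|d^{k+1}$ pairs. For small $c_*$, such a block has at least $\frac14c_2|I|d^{k+1}$ aligned walks to $S^c$, each the only walk of that length between its endpoints.

Along an aligned walk the angles $\vartheta$ have one sign and modulus at most $\pi/2-c$. All cosines of their differences are therefore at least $c$. Each of these walks gives a distinct entry $\Gamma_{ij}\ge cd^{-(k+1)}$, so $\|\Gamma\|_F^2\ge c|I|d^{-(k+1)}$. By (19),

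$$
\|\Gamma''\|_F^2\le C|I|/N\le Cc_*|I|d^{-(k+1)}.
$$

This proves (20) for small $c_*$.

**Step 5: the distance to $U'$.** Whether a block satisfies (19) and (20) is determined by its conditioning. For such a block, let $Q$ be the orthogonal projection of $\mathbb R^I$ onto the complement of the span of $U'|_I$, $u_I$ and the range of $\Gamma''$. That span has dimension at most $3c_*N/d^k$. If $c_*$ is small relative to $c_1$, then

$$
\|Q\Gamma'\|_F^2\ge\|\Gamma'\|_F^2-\frac{3c_*N}{d^k}\|\Gamma'\|_{\rm op}^2\ge c|I|d^{-(k+1)}.
$$

The squared Euclidean distance from $(\Psi_W)_I$ to $U'|_I$ is at least $\|Q\Gamma'\xi_{S^c}\|_2^2$. This quadratic form in independent signs has mean $\|Q\Gamma'\|_F^2$ and variance at most $2\|\Gamma'\|_{\rm op}^2\|Q\Gamma'\|_F^2$. By Chebyshev's inequality, it falls below half its mean with conditional probability at most $C/n_0$.

By Markov's inequality and a union bound, the probability that this happens for more than a quarter of all blocks, for some admissible $y_\circ$, is at most $C/(\mu n_0)$. Otherwise at least a quarter of the blocks each contribute $c|I|d^{-(k+1)}$ to the squared distance, and summing gives (18).

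Finally, choose $\mu$ small and then $C_0$ large. The errors in (16) and (17) are then absorbed, and the failure probabilities total at most $\delta$. ∎

## Appendix D. Accuracy of the coarse time-stepper

We prove Theorem 3, with $r$ and $T_0$ as in (15). Write $\varepsilon=\varepsilon_{k,p}$. Let $\tilde\theta(t)\in V_{k,p}$ be $\theta^{k,p}(t)$, shifted by a constant so that it has the mean of $\theta(0)$. Theorem 1 and the Lipschitz bound on $f$ give

$$
\|\tilde\theta-\theta\|_{\rm rms}\le\varepsilon,\qquad \Big\|\frac{d\tilde\theta}{dt}-f(\tilde\theta)\Big\|_{\rm rms}\le C\varepsilon.
$$

In case (L), (6) and (15) show that $\tilde\theta(t)\in\mathcal U(r/2)$ for $t\ge T_0$, provided $p_0$ and $C_0$ are large.

Each $R_n$ is a nearest-point projection onto a closed convex set that contains $\tilde\theta(n\tau)$. It therefore does not increase the distance to that point. Since $V_{k,p}$ contains the constants, every $v_n$ has the mean of $\theta(0)$. For $e_n=\|v_n-\tilde\theta(n\tau)\|_{\rm rms}$, Gronwall's inequality gives

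$$
e_0\le\varepsilon,\qquad e_{n+1}\le\|\Phi_\tau(v_n)-\tilde\theta((n+1)\tau)\|_{\rm rms}\le e^{\Lambda\tau}(e_n+C\varepsilon\tau). \tag{21}
$$

This proves (a) in case (F), and up to time $T_0+1$ in case (L).

For $n\tau\ge T_0$ we have $v_n\in\mathcal U(r)$. During the next step, the fine solution stays within $2re^\Lambda$ of $\theta^\infty$ in the maximum norm. It therefore stays in $\mathcal U(r_0)$, and (14) gives

$$
e_{n+1}\le e^{-\lambda\tau/2}e_n+C\varepsilon\tau .
$$

Since $\tau/(1-e^{-\lambda\tau/2})\le C$, part (a) follows.

The same argument shows that the constrained time-stepper contracts $V_{k,p}\cap\mathcal U(r)$ by the factor $e^{-\lambda\tau/2}$. Letting $n\to\infty$ in (a) proves (b).

For (c), by (21) the *unconstrained* fit of $\Phi_\tau(v_n)$ is within $C\varepsilon$ of $\tilde\theta((n+1)\tau)$ in the rms norm. It is therefore within $C\sqrt N\varepsilon$ in the maximum norm, and it has the correct mean. If $C\sqrt N\varepsilon\le r/2$ and $(n+1)\tau\ge T_0$, it already lies in $\mathcal U(r)$. ∎
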